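\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\def\F{\mathbf{F}}
\def\P{\mathbf{P}}
\def\A{\mathbf{A}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Linear systems of absolutely irreducible hypersurfaces]{Largest linear systems of absolutely irreducible hypersurfaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for all $n,d\geq 2$ and every finite field $\F_q$, the largest dimension of a linear system of degree $d$ hypersurfaces in $\P^n$ whose members defined over $\F_q$ are all absolutely irreducible. It equals $\binom{n+d-1}{n-1}-1$, except for quadrics with $n$ odd, where it is smaller by one. This solves two problems of Asgarli and Ghioca and proves their conjecture on plane cubics, for which we give explicit equations.
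\end{abstract}

\maketitle

\section{Introduction}

This article deals with linear systems of hypersurfaces over a finite field $\F_q$ in which no rational member breaks into components, even over the algebraic closure. Such systems are of interest because the Weil and Lang--Weil estimates apply to all their rational members at once. We ask how large they can be.

An upper bound is easy to find. A space of irreducible forms of degree $d$ in $x_0,\ldots,x_n$ contains no nonzero multiple of $x_0$, so its projective dimension is at most
\begin{equation}\label{upper}
\binom{n+d}{n}-\binom{n+d-1}{n}-1=\binom{n+d-1}{n-1}-1 .
\end{equation}
Reaching this bound is an arithmetic question. In a linear system of this dimension, the members containing a hyperplane form a variety of dimension at least $n-1$, and this variety must have no rational point. One must also avoid the members that are irreducible over $\F_q$ but split into conjugate components over an extension.

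Asgarli and Ghioca \cite[Problem 6]{AG} asked for the exact maximum. They asked the same question when one only forbids linear factors over $\overline{\F}_q$, and expected the two answers to agree at least for large $q$ \cite[Problem 7]{AG}. For plane cubics they conjectured that \eqref{upper} is attained over every finite field \cite[Conjecture 4]{AG}.

\subsection{Our contribution}
We solve both problems for all values of the parameters.

\begin{theorem}\label{main}
Let $n\geq 2$, $d\geq 2$, and let $q$ be a prime power. The largest projective dimension of a linear system of degree $d$ hypersurfaces in $\P^n$ over $\F_q$, all of whose members defined over $\F_q$ are absolutely irreducible, is
\[
\begin{cases}
\binom{n+d-1}{n-1}-2 & \text{if $d=2$ and $n$ is odd,}\\[3pt]
\binom{n+d-1}{n-1}-1 & \text{otherwise.}
\end{cases}
\]
The answer is the same if these members are only required to contain no hyperplane over $\overline{\F}_q$.
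\end{theorem}

The conjecture is the case $(n,d)=(2,3)$. No step of the proof relies on a computer.

Most of our systems are defined by a finite base scheme whose points are permuted by Frobenius in long orbits. A rational component through one point of an orbit contains the whole orbit, and this leaves no room for a second component. The delicate point is to achieve this without a single superfluous condition, especially over $\F_2$. For $n\geq 3$ we usually let the last conditions be tangency conditions, whose choice is a linear problem. For plane cubics and quartics we replace them with conditions coming from the arithmetic of $\F_{q^3}$.

\subsection{Related works}
For irreducibility over $\F_q$ only, the bound \eqref{upper} was shown to be attained by Asgarli, Ghioca and Reichstein \cite{AGR24} when $q>2$, and by Asgarli, Love and Yip \cite{ALY} when $q=2$. They take the hypersurfaces through one closed point. These systems need not consist of absolutely irreducible hypersurfaces: among the cubics through a point of degree $6$ there is always a triangle of conjugate lines.

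For absolute irreducibility, the general lower bound recorded in \cite{AG} is $n$. It comes from the systems of smooth hypersurfaces of \cite{AGR23}, and requires that the characteristic does not divide $\gcd(d,n+1)$. For plane cubics, \cite{AG} gives a system of dimension $3$ with at most one bad member, and verifies the conjecture by a computer search for $q\leq 11$.

We borrow several ideas from these papers. Choosing a closed base point by counting points on hypersurfaces is the method of \cite{AGR24}. Discarding reducible polynomials when $q=2$ (Section~\ref{planehigh}) and counting incidences (Section~\ref{general}) are taken from \cite{ALY}. The conjugate coordinates of Section~\ref{cubics} are used in \cite{AGR23,AG}, and the norm condition there is modelled on Albert's twisted fields \cite{albert}. The hyperplane argument in Lemma~\ref{thick} is familiar from rank metric codes, see \cite{ABNR}. Finally, the case $d=2$ belongs to the theory of codes of quadratic forms developed by Schmidt \cite{schmidt1,schmidt2}. We claim no novelty for it, and include a short proof for completeness.

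\subsection{Outline of the article}
Notation is fixed in Section~\ref{notation}, and Section~\ref{base} contains the general facts on base points. Plane cubics are treated in Section~\ref{cubics}, and plane curves of higher degree in Section~\ref{plane}. Section~\ref{space} covers $n\geq 3$ and $d\geq 3$. In Section~\ref{quadrics} we deal with quadrics and conclude the proof of Theorem~\ref{main}.

\section{Context and notation}\label{notation}

The integers $n,d\geq 2$ are fixed, and \emph{rational} means defined over $\F_q$. We write $S_e$ for the space of rational forms of degree $e$ in $x_0,\ldots,x_n$, and set
\[
s_e=\dim S_e=\binom{n+e}{n},\qquad M=s_{d-1},\qquad N=n+1 .
\]
By putting $x_0=1$ we view forms as polynomials on $\A^n$, so that they have values and derivatives at the points of $\A^n$. A form is \emph{singular} at a point if it vanishes there together with its first derivatives.

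A \emph{good system} is a subspace $L\subset S_d$ whose nonzero elements are absolutely irreducible. The bound \eqref{upper} says that a good system has codimension at least $M$. Our task is to construct good systems of codimension at most $M$.

We shall often use the following standard fact. Let $F\in S_e$ be irreducible over $\F_q$ but not absolutely irreducible. Its factors over $\overline{\F}_q$ are permuted cyclically by Frobenius. Grouping them, we find a prime $r\mid e$ and a form $G$ of degree $e/r$ over $\F_{q^r}$ such that
\begin{equation}\label{norm}
F=c\,\Nm_{\F_{q^r}/\F_q}(G),\qquad c\in\F_q^\ast .
\end{equation}

\section{Base points}\label{base}

We gather here the tools shared by our constructions.

\subsection{Admissible points}

\begin{definition}
A point $P\in\A^n(\F_{q^m})$ is \emph{admissible} if, for every prime $r\leq d$ dividing $m$, it lies on no hypersurface of degree at most $d/r$ defined over $\F_{q^r}$.
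\end{definition}

The condition is empty when $m$ has no prime factor $r\leq d$.

\begin{lemma}\label{adm}
Let $P\in\A^n(\F_{q^m})$ be admissible and let $e\leq d$. Let $F\in S_e$ be irreducible over $\F_q$, with $F(P)=0$. Then either $F$ is absolutely irreducible, or $P$ lies on a rational hypersurface of degree at most $e/2$.

In particular, if the least degree of a rational hypersurface through $P$ is at most $d$, then all rational hypersurfaces of that degree through $P$ are absolutely irreducible.
\end{lemma}

\begin{proof}
Suppose that $F$ has the form \eqref{norm}. Replacing $G$ by a conjugate, we may assume $G(P)=0$. Since $P$ is admissible, $r$ does not divide $m$. A basis $\omega_1,\ldots,\omega_r$ of $\F_{q^r}$ over $\F_q$ is then linearly independent over $\F_{q^m}$. Writing $G=\sum\omega_iG_i$ with $G_i\in S_{e/r}$, we get $G_i(P)=0$ for all $i$, and some $G_i$ is nonzero. The last assertion follows, because a rational form of least degree through $P$ is irreducible over $\F_q$.
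\end{proof}

Vanishing at a point of $\A^n(\F_{q^m})$ imposes at most $m$ linear conditions over $\F_q$. We obtain a first criterion.

\begin{lemma}\label{single}
If $P\in\A^n(\F_{q^M})$ is admissible and lies on no rational hypersurface of degree at most $d-1$, then $\{F\in S_d : F(P)=0\}$ is a good system of codimension at most $M$.
\end{lemma}

\subsection{Random points}
Let $P$ be uniformly distributed in $\A^n(\F_{q^m})$. A nonzero polynomial of degree at most $k$ vanishes at $P$ with probability at most $kq^{-m}$. Up to scalars, there are fewer than $q^{rs_k}/(q^r-1)$ such polynomials over $\F_{q^r}$. Hence $P$ fails to be admissible with probability at most
\begin{equation}\label{beta}
\beta=\sum_{\substack{r\text{ prime}\\ r\mid m,\ r\leq d}}\frac{\lfloor d/r\rfloor}{q^r-1}\,q^{-\delta_r},\qquad\text{where }\ \delta_r=m-r\,s_{\lfloor d/r\rfloor}.
\end{equation}
Since $\sum_{r\geq2}1/(2^r-1)<2/3$, we have
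\begin{equation}\label{beta2}
\beta\leq\tfrac d3\,2^{-\delta}\qquad\text{whenever $\delta_r\geq\delta\geq 0$ for all $r$ in the sum.}
\end{equation}

An absolutely irreducible hypersurface of degree $e$ in $\A^n$ over $\F_Q$ has at most
\[
Q^{n-1}+(e-1)(e-2)Q^{n-3/2}+5e^{13/3}Q^{n-2}
\]
points over $\F_Q$ \cite[Theorem 5.2]{CM}. For $n=2$ it has at most $Q+1+(e-1)(e-2)\sqrt Q$ points \cite{AP}. Therefore a rational absolutely irreducible form $F$ of degree at most $d-1$ satisfies
\begin{equation}\label{lw}
\Pr\big(F(P)=0\big)\leq(1+\varepsilon)\,q^{-m},
\end{equation}
where
\[
\varepsilon=(d-2)(d-3)\,q^{-m/2}+
\begin{cases}
q^{-m} & \text{if } n=2,\\
5(d-1)^{13/3}q^{-m} & \text{if } n\geq 3.
\end{cases}
\]

\subsection{Tangency conditions}
For $\theta\in\A^n(\F_{q^k})$ and $v\in\F_{q^k}^n$, let $\partial_vF(\theta)$ be the derivative of $F$ at $\theta$ in the direction $v$. The next lemma finds exactly as many conditions as are needed to kill a given space of forms, over any finite field.

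\begin{lemma}\label{thick}
Let $\theta\in\A^n(\F_{q^k})$, and let $V\subset S_{d-1}$ be a subspace of dimension $jk$, with $j\geq1$. Assume that evaluation at $\theta$ maps $V$ onto $\F_{q^k}$, and that no nonzero element of $V$ is singular at $\theta$. Then there are $v_1,\ldots,v_{j-1}\in\F_{q^k}^n$ such that no nonzero $F\in V$ satisfies
\begin{equation}\label{tang}
F(\theta)=\partial_{v_1}F(\theta)=\cdots=\partial_{v_{j-1}}F(\theta)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The kernel $V_1$ of the evaluation has dimension $(j-1)k$. Suppose that $i<j$ and that we have constructed $V_i\subset V_1$ of dimension $(j-i)k$. Choose $U\subset V_i$ of dimension $k$. For each nonzero $F\in U$, the vectors $v$ with $\partial_vF(\theta)=0$ form a hyperplane of $\F_{q^k}^n$. There are fewer than $q^k$ of these hyperplanes, so some vector $v_i$ lies in none of them. The map $F\mapsto\partial_{v_i}F(\theta)$ from $V_i$ to $\F_{q^k}$ is injective on $U$, hence surjective. Its kernel $V_{i+1}$ has dimension $(j-i-1)k$, and in the end $V_j=0$.
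\end{proof}

By the Leibniz rule, if a product $\ell H$ satisfies \eqref{tang} and $\ell(\theta)\neq0$, then $H$ satisfies \eqref{tang}.

We shall apply this to the points $\theta_k=(t,t^2,\ldots,t^n)$, where $t$ has degree $k\geq N$ over $\F_q$.

\begin{lemma}\label{theta}
The point $\theta_k$ lies on no rational hyperplane. No nonzero element of $S_2$ is singular at $\theta_k$. For $e\geq3$, the elements of $S_e$ singular at $\theta_k$ form a subspace of dimension at most $s_e-N^2$.
\end{lemma}

\begin{proof}
By Vandermonde's determinant, any $N$ conjugates of $\theta_k$ span $\P^n$. This gives the first claim. Take $N$ conjugates as coordinate points, with coordinates $y_0,\ldots,y_n$ over $\overline{\F}_q$. A rational form singular at $\theta_k$ is singular at all of them, so it involves no monomial $y_i^{e-1}y_j$. These are all the monomials if $e=2$, and $N^2$ distinct monomials if $e\geq3$.
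\end{proof}

\section{Good systems of plane cubics}\label{cubics}

Here $n=2$ and $d=3$, so $M=6$ and we need a good system of dimension $4$ as a vector space. We first assume $q\geq3$.

\subsection{Construction of the system}
Let $E=\F_{q^3}$, and let $\sigma$ be the Frobenius automorphism of $E$, acting on polynomials through their coefficients. For $a\in E$ we write $a_i=\sigma^i(a)$, with indices modulo $3$. The trace $\Tr$ and the norm $\Nm$ from $E$ to $\F_q$ are also applied to polynomials.

Let $X_0$ be a linear form whose coefficients are a basis of $E$ over $\F_q$, and put $X_i=\sigma^i(X_0)$. Then $X_0,X_1,X_2$ are coordinates over $E$. The rational linear forms are the $\Tr(uX_0)=\sum u_iX_i$ with $u\in E$.

Fix $g\in\F_q\setminus\{0,1\}$ and $\rho\in E$ with $\Nm\rho=g$. For $a\in E$ and $\lambda\in\F_q$, put
\[
F_{a,\lambda}=\Tr(aX_0^2X_1)+\lambda\Tr(\rho_1X_0X_1^2)+\big(\Tr(\rho_2a)+(1-g)\lambda\big)X_0X_1X_2 .
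\]
These forms make up a subspace $L_\rho\subset S_3$ of dimension $4$.

\subsection{Reducible members}
A cubic that is not absolutely irreducible either has a rational linear factor, or is proportional to the norm of a linear form over $E$. We examine the two cases in turn.

\begin{lemma}\label{noline}
No nonzero element of $L_\rho$ has a rational linear factor.
\end{lemma}

\begin{proof}
Suppose $F_{a,\lambda}=\Tr(uX_0)\,C$ with $u\neq0$ and $C\neq0$. Since $F_{a,\lambda}$ involves no $X_i^3$, the rational conic $C$ involves no $X_i^2$. Thus $C=\Tr(vX_1X_2)$ with $v\in E^\ast$. The coefficients of $X_0^2X_1$, $X_0X_1^2$ and $X_0X_1X_2$ give
\[
a=u_0v_2,\qquad \lambda\rho_1=u_1v_2,\qquad \Tr(\rho_2a)+(1-g)\lambda=\Tr(uv).
\]
In particular $\lambda\neq0$, and after scaling we may take $\lambda=1$. Put $y=u_1/u_0$, so that $\Nm y=1$, and put $z=\rho y$. Then $u_2v_2=\rho_1y_1=z_1$ and $\rho_2a=\rho_1\rho_2/y=z_1z_2$. As $\Nm z=g$, the third equation becomes
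\[
0=1-\Tr(z)+\Tr(z_1z_2)-\Nm z=\Nm(1-z).
\]
Hence $z=1$ and $g=1$, which was excluded.
\end{proof}

\begin{lemma}\label{notriangle}
If $L_\rho$ contains the norm of a nonzero linear form over $E$, then the polynomial
\[
f_g(T)=T^2(T+1)-g\,(T^2+3T+1)
\]
has a root in $\F_q$.
\end{lemma}

\begin{proof}
Let $F_{a,\lambda}=\Nm\ell$ with $\ell=AX_0+BX_1+CX_2$. The coefficient of $X_0^3$ is $A_0B_2C_1$, so one of $A,B,C$ vanishes. Replacing $\ell$ by a conjugate, we may assume $C=0$. Since $X_0X_1X_2\notin L_\rho$, we have $AB\neq0$. After scaling, $\ell=X_0-tX_1$ with $t\in E^\ast$. The same three coefficients as before give
\[
a=-t_2,\qquad\lambda\rho_1=t_0t_2,\qquad\Tr(\rho_2a)+(1-g)\lambda=1-\Nm t .
\]
By the second equation, $\tau=\rho_1t_1=\Nm(t)/\lambda$ lies in $\F_q$. It follows that $t=\tau/\rho$, $\Nm t=\tau^3/g$, $\lambda=\tau^2/g$ and $\Tr(\rho_2a)=-3\tau$. The third equation, multiplied by $g$, reads
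\[
-3g\tau+(1-g)\tau^2=g-\tau^3,
\]
that is, $f_g(\tau)=0$.
\end{proof}

\subsection{Choice of the parameter}

\begin{lemma}\label{param}
If $q\geq3$, there is $g\in\F_q\setminus\{0,1\}$ such that $f_g$ has no root in $\F_q$.
\end{lemma}

\begin{proof}
Put $D=T^2+3T+1$, $\Gamma=\F_q\setminus\{0,1\}$ and $\Sigma=\F_q\setminus\{0,-1\}$. Suppose that $f_g$ has a root $\tau_g\in\F_q$ for every $g\in\Gamma$. As $D(0)=1$ and $D(-1)=-1$, we have $\tau_g\in\Sigma$. Then $D(\tau_g)\neq0$ and $g=\varphi(\tau_g)$, where $\varphi=T^2(T+1)/D$. So $g\mapsto\tau_g$ is injective, hence a bijection from $\Gamma$ to $\Sigma$. It follows that $D$ has no root in $\F_q$, and that $\varphi$ maps $\Sigma$ bijectively onto $\Gamma$.

Assume $q$ odd. If $\alpha,\alpha^q$ are the roots of $D$, then
\[
\prod_{\tau\in\F_q}D(\tau)=(\alpha^q-\alpha)(\alpha-\alpha^q)=-5,
\]
so $\prod_\Sigma D(\tau)=5$. Moreover $\prod_\Sigma\tau=1$ and $\prod_\Sigma(\tau+1)=\prod_\Gamma g=-1$. The equality $\prod_\Sigma\varphi(\tau)=\prod_\Gamma g$ gives $5=1$ in $\F_q$, a contradiction.

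Assume $q$ even. Then $\Sigma=\Gamma$, and the sum of its elements is $1$ because $q\geq4$. We have $1/\varphi=T^{-2}+(T+1)^{-1}$, and each of these three functions permutes $\Gamma$. Summing over $\Gamma$ gives $1=1+1$, a contradiction.
\end{proof}

\subsection{The field with two elements}
For $q=2$ we use the system found in \cite[Appendix A]{AG}. In coordinates $x,y,z$, it is spanned by
\begin{align*}
F_0&=x^2y+x^2z+y^2z, & F_2&=xy^2+y^3+xyz+xz^2,\\
F_1&=x^3+yz^2, & F_3&=x^2y+xy^2+xz^2+z^3.
\end{align*}
It can be checked by hand. The restrictions of the $F_i$ to each of the seven rational lines are linearly independent, so no member has a rational linear factor. The form $\sum c_iF_i$ takes the values $c_1$, $c_0$, $c_0+c_1$ at $(1,0,0)$, $(1,1,1)$, $(1,1,0)$. With $c=c_0+c_1+c_2$, it takes the values $c_3$, $c$, $c+c_3$ at $(0,0,1)$, $(1,0,1)$, $(0,1,1)$. So every member has at least two rational points, whereas three distinct conjugate lines have at most one.

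Together with Lemmas~\ref{noline}, \ref{notriangle} and \ref{param}, this proves the conjecture of Asgarli and Ghioca.

\begin{proposition}\label{prop23}
For $(n,d)=(2,3)$ and every $q$, there is a good system of codimension $M$.
\end{proposition}

\begin{remark}
At the end of \cite{AG} it is asked for which $k$ a system over $\F_q$ can remain good over $\F_{q^k}$. Lemmas~\ref{noline} and \ref{notriangle} hold for any cyclic cubic extension and any generator $\sigma$ of its Galois group, and an irreducible $f_g$ stays irreducible over $\F_{q^k}$ when $3\nmid k$. So for $q\geq3$ our system is good over $\F_{q^k}$ for all $k$ prime to $3$.
\end{remark}

\section{Good systems of plane curves of degree at least four}\label{plane}

In this section $n=2$, so that $M=d(d+1)/2$.

\subsection{Quartics}\label{quartics}
Lemma~\ref{single} cannot be used here, since a point of $\A^2(\F_{q^{10}})$ always lies on a conic over $\F_{q^2}$. We take instead $P=(t,t^3)$, with $t$ of degree $7$ over $\F_q$. This point is admissible. The monomials of degree at most $2$ take the values $1,t,t^2,t^3,t^4,t^6$ at $P$, so $P$ lies on no rational line or conic. Those of degree at most $3$ span $\F_{q^7}$.

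Let $K\subset S_3$ and $I\subset S_4$ be the spaces of forms vanishing at $P$. They have dimensions $3$ and $8$, and the nonzero elements of $K$ are irreducible. As before, $E=\F_{q^3}$.

\begin{lemma}
There is a linear map $\pi:I\to E$ such that $\pi(\ell H)\neq0$ for all nonzero $\ell\in S_1$ and $H\in K$.
\end{lemma}

\begin{proof}
Let $Z$ be the kernel of the multiplication $S_1\otimes K\to I$. It contains no tensor of rank one. We claim that $\dim Z\leq1$.

Let $H_1,H_2,H_3$ be a basis of $K$, and let $\sum\ell_iH_i=\sum\ell_i'H_i=0$ be two nonzero relations. The cross product $(C_1,C_2,C_3)$ of $(\ell_i)$ and $(\ell_i')$ satisfies $H_iC_j=H_jC_i$. The $H_i$ are pairwise coprime cubics and the $C_i$ are quadratic forms, so all $C_i$ vanish. Thus $\ell_i\ell_j'=\ell_j\ell_i'$ for all $i,j$. Two of the $\ell_i$ are independent, say $\ell_1$ and $\ell_2$. Then $\ell_1'=c\ell_1$ for a scalar $c$, and $\ell_i'=c\ell_i$ for all $i$. This proves the claim.

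Next we choose linear isomorphisms $\phi:S_1\to E$ and $\psi:K\to E$ such that the map $\ell\otimes H\mapsto\phi(\ell)\psi(H)$ vanishes on $Z$. If $Z=0$, any choice works. Otherwise, in suitable bases, $Z$ is spanned by $\sum_{i=1}^r\ell_i\otimes H_i$ with $r=2$ or $3$.
\begin{itemize}
\item If $r=2$, take $\xi\in E\setminus\F_q$, and send $\ell_1,\ell_2$ to $1,\xi$ and $H_1,H_2$ to $\xi,-1$.
\item If $r=3$, take bases $(e_i)$ and $(e_i^\ast)$ of $E$ that are dual for the trace. The matrices $(\sigma^je_i)$ and $(\sigma^je_i^\ast)$ are inverse transposes of each other, so $\sum e_i\,\sigma(e_i^\ast)=0$. Send $\ell_i$ to $e_i$ and $H_i$ to $\sigma(e_i^\ast)$.
\end{itemize}
The resulting map factors through the image of $S_1\otimes K$ in $I$, and we extend it linearly to $I$.
\end{proof}

The space $L=\ker\pi$ has codimension at most $7+3=M$ in $S_4$. If a nonzero $F\in L$ were reducible over $\F_q$, a proper factor vanishing at $P$ would be a cubic in $K$, and we would have $\pi(F)\neq0$. By Lemma~\ref{adm}, $L$ is a good system.

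\subsection{Degrees five and more}\label{planehigh}
Let $d\geq5$ and let $P$ be random in $\A^2(\F_{q^m})$, with $m=M$. Put
\[
\gamma=6\cdot2^{-d}-30\cdot4^{-d}.
\]

\begin{lemma}\label{numplane}
We have $\beta+\varepsilon<\gamma$ for every $q$.
\end{lemma}

\begin{proof}
For $d\leq8$, the exponents $\delta_r$ are listed in Table~\ref{tab:plane}. They are nonnegative, so $\beta$ and $\varepsilon$ are largest for $q=2$, and the table concludes.

Let $d\geq9$, let $r\leq d$ be a prime and put $k=\lfloor d/r\rfloor$. Then $r\leq d/k$ and $1\leq k\leq d/2$, so by convexity
\[
rs_k\leq\frac d2\Big(k+3+\frac2k\Big)\leq\frac{(d+2)(d+4)}4 .
\]
Hence $\delta_r\geq(d^2-4d-8)/4\geq2d-9$, and \eqref{beta2} gives $\beta\leq\frac d3\,2^{9-2d}\leq3\cdot2^{-d}$. Moreover $\varepsilon\leq d^2\,2^{-d(d+1)/4}\leq2^{-d}$, while $\gamma>5\cdot2^{-d}$.
\end{proof}

\begin{table}[!h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
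\hline
$d$ & $M$ & exponents in \eqref{beta} & $\beta<$ & $\varepsilon<$ & $\gamma>$\\
\hline\hline
$5$ & $15$ & $\delta_3=6,\ \delta_5=0$ & $0.035$ & $0.034$ & $0.158$\\
\hline
$6$ & $21$ & $\delta_3=3$ & $0.036$ & $0.009$ & $0.086$\\
\hline
$7$ & $28$ & $\delta_2=8,\ \delta_7=7$ & $0.004$ & $0.002$ & $0.045$\\
\hline
$8$ & $36$ & $\delta_2=6,\ \delta_3=18$ & $0.021$ & $0.0002$ & $0.022$\\
\hline
\end{tabular}
\medskip
\caption{Estimates for plane curves of small degree}
\label{tab:plane}
\end{table}

Let $\nu$ be the number of rational absolutely irreducible curves of degree at most $d-1$ in $\A^2$. We claim that $\nu\leq(1-\gamma)q^M$. For $q\geq3$ this is clear, since $\nu\leq q^M/(q-1)$ and $\gamma<1/2$. For $q=2$, there are six polynomials of degree one. By inclusion and exclusion, at least $6(2^{s_{d-2}}-1)-15(2^{s_{d-3}}-1)$ nonzero polynomials of degree at most $d-1$ are divisible by one of them, and only six of these are irreducible. As $s_{d-2}=M-d$ and $s_{d-3}=M-2d+1$, we get
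\[
\nu\leq2^M-6\cdot2^{M-d}+15\cdot2^{M-2d+1}-4<(1-\gamma)2^M .
\]

If $P$ is admissible and lies on a rational curve of degree at most $d-1$, then it lies on one of these $\nu$ curves, by Lemma~\ref{adm}. By \eqref{lw}, the hypotheses of Lemma~\ref{single} therefore fail with probability at most
\[
\beta+(1-\gamma)(1+\varepsilon)\leq1+\beta+\varepsilon-\gamma<1 .
\]
With Section~\ref{quartics}, we have shown the following.

\begin{proposition}\label{propplane}
For $n=2$, $d\geq4$ and every $q$, there is a good system of codimension $M$.
\end{proposition}

\section{Good systems of hypersurfaces in higher dimension}\label{space}

We now assume $n\geq3$ and $d\geq3$. One construction covers all but five pairs $(n,d)$, and these are treated afterwards.

\subsection{The general construction}\label{general}
Assume that
\begin{equation}\label{range}
d=3 \text{ and } n\geq7,\qquad\text{or}\qquad d=4\text{ and }n\geq4,\qquad\text{or}\qquad d\geq5 .
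\end{equation}
The base scheme will consist of the point $\theta=\theta_N$ with one tangent direction, and of a point $P\in\A^n(\F_{q^m})$, where $m=M-2N$. We begin with the estimates needed to choose $P$ at random.

\begin{lemma}\label{numspace}
Under \eqref{range} we have $m\geq s_{d-2}+7$, $\varepsilon<1/10$ and $\beta<1/5$.
\end{lemma}

\begin{proof}
We have $m-s_{d-2}=\binom{n+d-2}{d-1}-2N$. This equals $N(n-4)/2\geq12$ for $d=3$, and $N\big(n(n+2)/6-2\big)\geq10$ for $d=4$. For $d\geq5$ it is at least $\binom{n+3}4-2N\geq7N/4\geq7$.

Put $e=d-1$. Then $m\geq20$ if $e=2$, $m\geq25$ if $e=3$, and $m\geq\binom{e+2}3+7$ if $e\geq4$. In all cases $m\geq5e+7$. Using $e\leq2^e$, we find
\[
\varepsilon\leq e^2\,2^{-m/2}+5e^5\,2^{-m}\leq2^{-9/2}+5\cdot2^{-7}<1/10 .
\]

It remains to bound $\beta$.
\begin{itemize}
\item Let $d=3$. Then $\delta_2=N(n-6)/2\geq4$ and $\delta_3=N(n-8)/2$. For $n=7$ we have $m=20$, so the prime $3$ does not occur. Thus $\beta\leq1/48+1/7<1/5$.
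\item Let $d=4$. Then $\delta_3\geq10$, and $\delta_2=N\big((n+2)(n-3)/6-2\big)\geq2$ for $n\geq5$. For $n=4$ we have $m=25$, so the prime $2$ does not occur. Thus $\beta\leq1/6+2^{-10}<1/5$.
\item Let $d\geq5$. By \eqref{beta2} it is enough to show that $\delta_r\geq d$ for all primes $r\leq d$. Put $k=\lfloor d/r\rfloor$. Both $s_k$ and $m/s_k=s_{d-1}/s_k-2s_1/s_k$ increase with $n$, and $\delta_r=s_k(m/s_k-r)$. So we may assume $n=3$. For $d=5$ we have $m=27$ and $rs_k\leq20$. For $d\geq6$, the inequalities $r\leq d/k$ and $1\leq k\leq d/2$ give $rs_k\leq(d+2)(d+4)(d+6)/24$, whence $\delta_r\geq(d+2)^2(d-4)/8-8\geq d$. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{point}
There is an admissible point $P\in\A^n(\F_{q^m})$ lying on no rational hypersurface of degree at most $d-2$, such that $V=\{H\in S_{d-1}:H(P)=0\}$ satisfies the hypotheses of Lemma~\ref{thick} at $\theta$, with $k=N$ and $j=2$.
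\end{lemma}

\begin{proof}
Let $U\subset S_{d-1}$ be the space of forms vanishing at $\theta$. It has dimension $M-N=m+N$. Let $U'\subset U$ be the subspace of forms singular at $\theta$. By Lemma~\ref{theta}, either $U'=0$ or $\dim U'\leq M-N^2\leq m-8$.

Let $\Omega$ be the set of admissible points that lie on no rational hypersurface of degree at most $d-2$, and at which no nonzero element of $U'$ vanishes. By Lemma~\ref{adm}, an admissible point outside $\Omega$ is a zero of a rational absolutely irreducible form that has degree at most $d-2$ or belongs to $U'$. By \eqref{lw} and Lemma~\ref{numspace},
\[
\Pr(P\notin\Omega)\leq\beta+(1+\varepsilon)(2^{-7}+2^{-8})<1/4 .
\]

Let $X(P)$ be the number of absolutely irreducible elements of $U$ vanishing at $P$. By \eqref{lw}, its mean is at most $(1+\varepsilon)q^N$. For $P\in\Omega$, Lemma~\ref{adm} shows that all nonzero elements of $V$ are absolutely irreducible, so $X(P)=q^{\dim(U\cap V)}-1$. If we had $\dim(U\cap V)>N$ for all $P\in\Omega$, we would get
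\[
\tfrac34\,(q^{N+1}-1)\leq\tfrac{11}{10}\,q^N,
\]
which is false. Choose $P\in\Omega$ with $\dim(U\cap V)\leq N$.

Now $\dim V\geq M-m=2N$, and the evaluation $V\to\F_{q^N}$ at $\theta$ has kernel $U\cap V$. So $\dim V=2N$ and the evaluation is onto. Finally, $V\cap U'=0$ by the definition of $\Omega$.
\end{proof}

Let $v=v_1$ be the vector given by Lemma~\ref{thick}, and put
\[
L=\{F\in S_d : F(P)=F(\theta)=\partial_vF(\theta)=0\}.
\]
Its codimension is at most $m+2N=M$. Suppose that a nonzero $F\in L$ is reducible over $\F_q$. A proper factor $H$ vanishing at $P$ has degree $d-1$, so $F=\ell H$ with $\ell\in S_1$ and $H\in V$. Since $\ell(\theta)\neq0$, the form $H$ satisfies \eqref{tang}, against the choice of $v$. Hence $F$ is irreducible over $\F_q$. As $\lfloor d/2\rfloor\leq d-2$, it is absolutely irreducible by Lemma~\ref{adm}.

\subsection{Cubics with $3\leq n\leq6$}
Here $M=10,15,21,28$ respectively. Take $k=5$ if $n\leq4$ and $k=7$ otherwise. Then $k$ divides $M$, and $n+1\leq k\leq2n+1$. The values of the elements of $S_2$ at $\theta_k$ include $1,t,\ldots,t^{2n}$, so they fill $\F_{q^k}$. By Lemma~\ref{theta}, we can apply Lemma~\ref{thick} to $V=S_2$ and $\theta=\theta_k$, with $j=M/k$.

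The cubics satisfying \eqref{tang} form a space $L$ of codimension at most $M$. If $\ell H\in L$ with $\ell\in S_1$ nonzero, then $H$ satisfies \eqref{tang}, so $H=0$. The point $\theta_k$ is admissible because $k$ is prime to $6$, and it lies on no rational hyperplane. By Lemma~\ref{adm}, $L$ is a good system.

\subsection{Quartic surfaces}
Let $(n,d)=(3,4)$, so that $M=20$. We shall find the point of Lemma~\ref{single} on a line defined over $\F_{q^5}$. The first lemma is classical; we prove it to make sure that it holds in all characteristics.

\begin{lemma}\label{five}
Over $\overline{\F}_q$, five pairwise skew lines in $\P^3$ with no common transversal lie on no cubic surface.
\end{lemma}

\begin{proof}
Call the lines $\Lambda_1,\ldots,\Lambda_5$. The first three belong to one ruling of a smooth quadric $Y$. Let $p:Y\to\P^1$ be the projection whose fibres are the lines of the other ruling. If $\Lambda_4$ were contained in $Y$, the fibre through a point of $\Lambda_5\cap Y$ would be a common transversal. The same holds with $\Lambda_4$ and $\Lambda_5$ exchanged. So $\Lambda_4\cap Y$ and $\Lambda_5\cap Y$ are schemes of length two. The map $p$ embeds each of them, since two distinct lines meet in at most one reduced point. Their images are disjoint, since there is no common transversal.

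Let $F$ be a cubic form vanishing on the five lines. On $Y$, it is the product of an equation of $\Lambda_1\cup\Lambda_2\cup\Lambda_3$ and the pullback by $p$ of a binary cubic form. This binary form vanishes on a scheme of length four, so it is zero. Hence $F$ is the product of the equation of $Y$ and a linear form vanishing on the skew lines $\Lambda_4$ and $\Lambda_5$. Thus $F=0$.
\end{proof}

\begin{lemma}\label{line}
There is a line $\Lambda\subset\P^3$ over $\F_{q^5}$ lying on no rational surface of degree at most $3$.
\end{lemma}

\begin{proof}
Consider the smooth quadric in $\P^4$ given by
\[
y_3(y_0+y_1-y_2)+y_1(y_4-y_2)-y_2^2=0 .
\]
A rational change of coordinates identifies it with the section of the Klein quadric $p_{01}p_{23}+p_{03}p_{12}-p_{02}p_{13}=0$ by the hyperplane $p_{02}=p_{13}$. It contains the points $w(t)=(1,t,t^2,t^3,t^4)$, and its polar form takes the value $(t-u)^2\,b(t,u)$ on $w(t),w(u)$, where
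\[
b(t,u)=tu+(t+u)(1+tu).
\]
The polynomials $b(T,T^q)$ and $b(T,T^{q^2})$ are nonzero, and their degrees add up to $2q^2+2q+2<q^5-q$. Choose $t\in\F_{q^5}\setminus\F_q$ that is a root of neither, and let $\Lambda$ be the line corresponding to $w(t)$.

The five conjugates of $\Lambda$ are pairwise skew by the choice of $t$. Their Pl\"ucker points span the hyperplane above. A common transversal would make this hyperplane tangent to the Klein quadric, but the section is smooth. A rational surface containing $\Lambda$ contains its conjugates, and Lemma~\ref{five} concludes.
\end{proof}

The line $\Lambda$ has $q^{20}-q^{10}$ points of degree $4$ over $\F_{q^5}$. None of them lies on a rational surface of degree at most $3$, since such a surface would meet $\Lambda$ in four points and hence contain it. In particular, they lie in $\A^3$.

No quadric over $\F_{q^2}$ contains $\Lambda$. Indeed, write its equation as $G_1+\omega G_2$ with $G_1,G_2$ rational and $\omega\in\F_{q^2}\setminus\F_q$. As $\omega\notin\F_{q^5}$, both $G_i$ would vanish on $\Lambda$. So the quadrics over $\F_{q^2}$ meet $\Lambda$ in a total of at most
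\[
2\,\frac{q^{20}-1}{q^2-1}<\frac23\,q^{20}<q^{20}-q^{10}
\]
points. One of our points therefore lies on none of them. It is admissible, since $2$ is the only prime $r\leq4$ dividing $20$, and Lemma~\ref{single} applies.

The three constructions of this section give the following.

\begin{proposition}\label{propspace}
For $n\geq3$, $d\geq3$ and every $q$, there is a good system of codimension $M$.
\end{proposition}

\section{Good systems of quadrics}\label{quadrics}

Let $d=2$, so that $M=N$.

\subsection{Construction of the system}
Let $k$ be the odd number among $N$ and $N+1$. The point $\theta_k$ is admissible and lies on no rational hyperplane. By Lemma~\ref{adm}, the quadrics through it form a good system of codimension at most $k$. When $N$ is even, the extra condition cannot be avoided.

\begin{lemma}\label{parity}
If $N$ is even, there is no good system of quadrics of codimension $N$.
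\end{lemma}

\begin{proof}
Let $L$ be such a system, and let $\pi:S_2\to W=S_2/L$ be the projection. Binary quadratic forms split over $\overline{\F}_q$. So for independent $\ell,\ell'\in S_1$, the vectors $\pi(\ell^2)$, $\pi(\ell\ell')$, $\pi(\ell'^2)$ are independent. In particular $\ell\mapsto\pi(\ell^2)$ induces an injection, hence a bijection, from the rational points of $\P(S_1)$ to those of $\P(W)$. Also, for $\ell\neq0$ the map $\ell'\mapsto\pi(\ell\ell')$ is a bijection from $S_1$ to $W$.

It follows that for every nonzero linear form $\mu$ on $W$, the symmetric bilinear form $B_\mu(\ell,\ell')=\mu(\pi(\ell\ell'))$ is nondegenerate and has exactly $(q^{N-1}-1)/(q-1)$ isotropic points in $\P(S_1)$. For $q$ odd this is impossible: the number of points of a smooth quadric in $\P^{N-1}$ differs from this value by $\pm q^{N/2-1}$.

For $q$ even, the isotropic vectors of $B_\mu$ form a subspace, which must be a hyperplane. The restriction of $B_\mu$ to it is alternating, with a radical of dimension one. We count the ordered pairs of independent vectors spanning a totally isotropic plane, according to whether the first vector lies in the radical. We find
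\[
(q-1)(q^{N-1}-q)+(q^{N-1}-q)(q^{N-2}-q)=q\,(q^{N-2}-1)^2
\]
pairs for each of the $q^N-1$ forms $\mu$. On the other hand, each of the $(q^N-1)(q^N-q)$ independent pairs spans a totally isotropic plane for exactly $q^{N-3}-1$ nonzero forms $\mu$. Hence $(q^{N-2}-1)^2=(q^{N-1}-1)(q^{N-3}-1)$. This simplifies to $(q-1)^2=0$, a contradiction.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}
By Propositions~\ref{prop23}, \ref{propplane} and \ref{propspace} and the construction above, the bound \eqref{upper} is attained unless $d=2$ and $n$ is odd. In that case, the same construction and Lemma~\ref{parity} show that the least codimension of a good system is $M+1$. This proves the first assertion.

The bound \eqref{upper} also holds for systems whose rational members contain no hyperplane over $\overline{\F}_q$. Good systems have this property, and for $d=2$ the two properties are equivalent. The second assertion follows. \qed

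\end{document}
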